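\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[equation]{Example}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lo}{\otimes^{L}}

\begin{document}
\title{Finite-dimensional algebras of nonintegral complexity and of intermediate growth}
\author{Claude}
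\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Betti numbers of a module over a finite-dimensional algebra can grow like a nonintegral power of $n$, and also at a rate strictly between polynomial and exponential. We construct a $64$-dimensional algebra of complexity $2+\log_3 4$, and a $48$-dimensional algebra whose simple modules have Betti numbers $2^{\sqrt{2n}+O(\log n)}$. Every rational number greater than $1$ is the complexity of a module, and every rational number greater than $3$ is the complexity of an algebra. These results come from one formula, which expresses Poincar\'e series through the orbits of a piecewise affine map of the positive integers. The same formula gives a single algebra with modules of every rational complexity greater than $5$, and an algebra over $\Q$ for which boundedness of Betti numbers is undecidable.
\end{abstract}
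\tableofcontents

\section{Introduction}
The growth of a minimal projective resolution is among the most basic invariants of a module. Its exponent, the \textit{complexity}, was introduced for group algebras by Alperin and Evens \cite{AE}. There it equals the dimension of a support variety, and so it is an integer. The same holds for finite group schemes \cite{FS}, for selfinjective algebras with finitely generated cohomology \cite{EHSST}, and for complete intersections \cite{Gu}. Over monomial algebras exponential growth also occurs, but every growth rate has the form $n^\ell b^n$ with $\ell$ an integer \cite{Ho}.

This leads to two questions about the Betti numbers $\beta_n(X)$ of a finite-dimensional module $X$ over a finite-dimensional algebra.
\begin{itemize}
\item \textit{Integrality.} If $\beta_n(X)$ is bounded by a polynomial, is its exponent of growth an integer?
\item \textit{Dichotomy.} If $\beta_n(X)$ is not bounded by a polynomial, does it grow exponentially?
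\end{itemize}
For commutative local rings, these are among the problems on growth posed by Avramov \cite[\S 4]{Av}.

Resolutions are known to be irregular in other ways. Anick found irrational Poincar\'e series \cite{An1} and encoded Diophantine equations in Hilbert series \cite{An2}, but those resolutions grow exponentially. There are also finitely generated algebras of nonintegral Gelfand--Kirillov dimension \cite{BK}, and finitely presented algebras of intermediate growth \cite{Uf}. These do not supply examples by Koszul duality, because the dual of a finite-dimensional Koszul algebra has a rational Hilbert series. We know of no earlier counterexample to either statement for finite-dimensional algebras.

We answer both questions in the negative. Let $\kk$ be any field with an element of infinite multiplicative order, such as $\Q$. Over $\kk$, we obtain:
\begin{itemize}
\item Modules of every rational complexity greater than $1$ (Theorem \ref{modthm}). For instance, a $48$-dimensional algebra has a $4$-dimensional module with $\beta_n \asymp \sqrt n$;
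\item Algebras of every rational complexity greater than $3$, and a $64$-dimensional algebra of transcendental complexity $2+\log_3 4$ (Theorem \ref{algthm});
\item A $48$-dimensional algebra over which no module grows exponentially, while no simple module has polynomially bounded growth (Theorem \ref{intthm});
\item A single algebra with modules of every rational complexity greater than $5$ (Theorem \ref{onethm}).
\end{itemize}
For $\kk=\Q$, we also obtain an algebra for which no algorithm decides whether a given module has bounded Betti numbers (Theorem \ref{undthm}).

The examples come from one construction (Theorem \ref{mainthm}). The parameter $q^i$ of a Kronecker module stores an integer $i$, and a tensor product of two Kronecker modules stores two integers. We arrange that passing to the next syzygy lowers the first integer and raises the second. When the first reaches a prescribed value, new summands appear, in which the second integer has moved to the first position. Each such event multiplies the Betti numbers by about a fixed constant, and we control the waiting times between events. Geometrically increasing waiting times give nonintegral complexity. Arithmetically increasing ones give intermediate growth.

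Several ingredients are classical. A parameter that is multiplied by $q$ under syzygy appears in the bounded nonperiodic modules of Schulz \cite{Sch}, and again in Enomoto's counterexample to the periodicity conjecture \cite{En}. We record the iterates of a bimodule by a trivial extension, following \cite{PR,FGR}. Computing with counters is due to Minsky \cite{Mi}, and its arithmetic form to Conway \cite{Co1,Co2}. Our contribution is the bimodule that tests one parameter and transfers the other, together with its consequences for growth.

Our algebras are neither commutative nor selfinjective, and we do not settle the two questions in either of those classes. We also do not treat algebraic extensions of finite fields.

\subsection{Definitions and notation}
Fix a field $\kk$ and an element $q\in\kk^\times$ of infinite order. Algebras and modules are finite-dimensional over $\kk$. Modules are left modules unless we say otherwise, and $\otimes$ means $\otimes_\kk$. Complexes are bounded and homologically graded, and $Y[1]$ denotes $Y$ with its degrees raised by one.

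For an algebra $A$, put $\bar A:=A/\rad A$. In all of our examples, $\bar A$ is a product of copies of $\kk$.

\begin{defn}
Let $Y$ be a complex of $A$-modules with homology in nonnegative degrees. Its \textbf{Betti numbers} and \textbf{Poincar\'e series} are
\begin{equation}
\beta_n(Y):=\dim\Ext^n_A(Y,\bar A),\qquad P^A_Y(t):=\sum_{n\geq0}\beta_n(Y)\,t^n.
\end{equation}
\end{defn}
For a module $X$, the number $\beta_n(X)$ counts the indecomposable summands of the $n$-th term of a minimal projective resolution. Up to bounded factors, it is the dimension of that term. Poincar\'e series are additive on direct sums, and $P^A_{Y[1]}=tP^A_Y$.

\begin{defn}
The \textbf{complexity} of a module $X$ is
\begin{equation}
\cx X:=\inf\{c\in\mathbb R_{\geq0}\mid \beta_n(X)=O(n^{c-1})\}\in[0,\infty].
\end{equation}
The complexity of the algebra $A$ is the complexity of the module $\bar A$.
\end{defn}
Many authors allow only integers $c$ in this definition. The integrality question asks whether that makes a difference.

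Induction on the length of $X$ gives
\begin{equation}\label{lengtheq}
\beta_n(X)\leq(\dim X)\,\beta_n(\bar A).
\end{equation}
Hence the complexity of $A$ is the largest complexity of an $A$-module.

\begin{ntn}
We write $x_n\asymp y_n$ if $x_n/y_n$ lies between two positive constants for all large $n$. For an $A$-module $V$ and an $A'$-module $W$, we write $V\boxtimes W$ for $V\otimes W$ viewed as an $A\otimes A'$-module. The tensor product of minimal resolutions is minimal, so its Poincar\'e series is $P^A_VP^{A'}_W$.
\end{ntn}

\section{General theory}
In this section we attach an algebra to a piecewise affine map of the positive integers. We then compute the Poincar\'e series of a family of its modules (Theorem \ref{mainthm}).

\subsection{Trivial extensions}
Let $B$ be an algebra of finite global dimension, and let $M$ be a $B$-bimodule. The trivial extension $A=B\ltimes M$ is $B\oplus M$ with $M^2=0$. It satisfies $\bar A=\bar B$. We view complexes of $B$-modules as complexes of $A$-modules through the projection $A\to B$. Put
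\[
F:=M\Lo_B-.
\]

\begin{prop}\label{trivprop}
For every complex $Y$ of $B$-modules with homology in nonnegative degrees,
\begin{equation}\label{triveq}
P^A_Y(t)=P^B_Y(t)+t\,P^A_{FY}(t).
\end{equation}
\end{prop}
This is a standard fact (cf.~\cite{PR,FGR}). We include a proof in Appendix \ref{app}.

\subsection{Kronecker modules}
Let $H$ be the path algebra of the quiver with two arrows $x,y$ from vertex $0$ to vertex $1$. It is hereditary of dimension $4$. An $H$-module is a pair of vector spaces with two maps $x,y:V_0\to V_1$. Write $S_0,S_1$ for the simple modules and $E_0,E_1$ for their projective covers.

For $i\in\Z$, let $U_i$ be the module with
\[
V_0=V_1=\kk,\qquad x=1,\qquad y=q^i.
\]
We have $S_1=E_1$, and there are minimal resolutions
\begin{equation}\label{reseq}
0\to E_1^{\oplus2}\xrightarrow{(x,\,y)}E_0\to S_0\to0,\qquad
0\to E_1\xrightarrow{y-q^ix}E_0\to U_i\to0.
\end{equation}
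Thus $P^H_{U_i}=1+t$, and the series $f_j:=P^H_{S_j}$ are $f_0=1+2t$ and $f_1=1$.

Let $\theta$ be the functor on $H$-modules that replaces the map $y$ by $qy$. It is restriction along an automorphism of $H$. So, for each $n\in\Z$, the functor $\theta^n$ is the tensor product with an invertible bimodule $\theta^nH$ of dimension $4$. Clearly
\begin{equation}
\theta U_i=U_{i+1},\qquad \theta S_j\cong S_j.
\end{equation}

The right module $U_\rho^*:=\Hom_\kk(U_\rho,\kk)$ tests whether $i$ equals $\rho$, in the following sense.

\begin{lemma}\label{testlem}
For $i,\rho\in\Z$, we have
\begin{equation}
U_\rho^*\Lo_HU_i\simeq\begin{cases}\kk\oplus\kk[1],& i=\rho,\\ 0,& i\neq\rho,\end{cases}
\qquad\quad U_\rho^*\Lo_HS_j\simeq\kk[1-j].
\end{equation}
\end{lemma}
\begin{proof}
Both $U_\rho^*\otimes_HE_0$ and $U_\rho^*\otimes_HE_1$ are one-dimensional. This already gives the claim for $S_1=E_1$. Tensoring the two resolutions in \eqref{reseq} with $U_\rho^*$ gives the complexes
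\[
\kk^2\xrightarrow{(1,\,q^\rho)}\kk,\qquad\quad \kk\xrightarrow{q^\rho-q^i}\kk,
\]
in degrees $1$ and $0$. The first map is surjective with one-dimensional kernel. Since $q$ has infinite order, the second map vanishes exactly when $i=\rho$.
\end{proof}

\subsection{The algebra of a program}
\begin{defn}
A \textbf{rule} is a quadruple $v=(p,\rho,a,b)$ of positive integers. It \textbf{applies} to an integer $w$ if $w=pj+\rho$ for some integer $j\geq0$. A \textbf{program} is a nonempty finite set $\Pi$ of rules, no two of which apply to the same integer.
\end{defn}
A program defines a partial map $g$ of the positive integers and a \textit{cost} $c$. If the rule $(p,\rho,a,b)\in\Pi$ applies to $w=pj+\rho$, then
\begin{equation}
g(w):=aj+b,\qquad c(w):=j+1.
\end{equation}

\begin{ntn}
For $w\geq1$, let $w_0:=w$ and $w_{r+1}:=g(w_r)$, for as long as this is defined. Let $\ell(w)$ be the last index that occurs, with $\ell(w)=\infty$ if the sequence never stops. For finite $r\leq\ell(w)$, put
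\begin{equation}
T_r(w):=c(w_0)+\cdots+c(w_{r-1}).
\end{equation}
In particular, $T_0(w)=0$ and $T_r(w)\geq r$.
\end{ntn}

Fix a program $\Pi$ with $d$ rules, and an integer $m\geq1$. Let
\[
B:=\prod_{v\in\Pi}H\otimes H.
\]
This algebra has global dimension $2$. For a complex $Y$ over $H\otimes H$, let $Y_v$ denote $Y$ with $B$ acting through the factor indexed by $v$.

For $u\in\Pi$ and $v=(p,\rho,a,b)\in\Pi$, we define two $B$-bimodules of dimension $16$.
\begin{enumerate}
\item[(i)] Let $L_v:=\theta^{-p}H\otimes\theta^aH$. On both sides, $B$ acts through the factor $v$, in the usual way.
\item[(ii)] Let $N_{u,v}:=\theta^bH\otimes U_0\otimes U_\rho^*$. On the left $B$ acts through the factor $u$, and on the right through the factor $v$, by
\begin{equation}
(h_1\otimes h_2)\cdot(\xi\otimes\eta\otimes\zeta)\cdot(h_3\otimes h_4):=h_1\xi h_4\otimes h_2\eta\otimes\zeta h_3.
\end{equation}
\end{enumerate}

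\begin{defn}
The \textbf{algebra of the program} $\Pi$, with multiplicity $m$, is
\begin{equation}
A(\Pi,m):=B\ltimes M,\qquad M:=\bigoplus_{v\in\Pi}L_v\ \oplus\bigoplus_{u,v\in\Pi}N_{u,v}^{\oplus m}.
\end{equation}
For $w\geq1$, we define the $A(\Pi,m)$-module
\begin{equation}
X_w:=\bigoplus_{v\in\Pi}(U_w\boxtimes U_0)_v.
\end{equation}
\end{defn}
The algebra $A(\Pi,m)$ has dimension $32d+16md^2$, and it has $4d$ simple modules. Each $X_w$ has dimension $4d$.

\begin{lemma}\label{Flem}
For $H$-modules $V,W$ and a rule $v=(p,\rho,a,b)\in\Pi$, we have
\begin{equation}\label{Feq}
F\bigl((V\boxtimes W)_v\bigr)\simeq(\theta^{-p}V\boxtimes\theta^aW)_v\ \oplus\ \Bigl((U_\rho^*\Lo_HV)\otimes\bigoplus_{u\in\Pi}(\theta^bW\boxtimes U_0)_u\Bigr)^{\oplus m}.
\end{equation}
\end{lemma}
\begin{proof}
Only the summands $L_v$ and $N_{u,v}$ of $M$ contribute. The bimodule $L_v$ gives the first term. Let $V'\to V$ and $W'\to W$ be projective resolutions. Then $V'\boxtimes W'$ is a projective resolution of $V\boxtimes W$, and
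\[
N_{u,v}\otimes_B(V'\boxtimes W')_v\cong\bigl((\theta^bH\otimes_HW')\boxtimes U_0\bigr)_u\otimes(U_\rho^*\otimes_HV').
\]
Since $\theta^b$ is exact, $\theta^bH\otimes_HW'$ is a resolution of $\theta^bW$. This gives the second term.
\end{proof}

We can now compute the Poincar\'e series of $X_w$.

\begin{thm}\label{mainthm}
Let $A=A(\Pi,m)$. For every $w\geq1$,
\begin{equation}\label{maineq}
P^A_{X_w}(t)=\frac{d}{1-t}\sum_{r=0}^{\ell(w)}m^r(1+t)^{r+2}\,t^{T_r(w)}.
\end{equation}
\end{thm}
\begin{proof}
Fix $v=(p,\rho,a,b)\in\Pi$. For $j\geq0$, put
\[
Y^j:=(U_{w-pj}\boxtimes U_{aj})_v.
\]
Then $Y^0$ is the summand of $X_w$ indexed by $v$, and $P^B_{Y^j}=(1+t)^2$ for all $j$. By Lemmas \ref{testlem} and \ref{Flem},
\[
FY^j\simeq\begin{cases}Y^{j+1}\oplus\bigl(X_{aj+b}\oplus X_{aj+b}[1]\bigr)^{\oplus m},& w=pj+\rho,\\[2pt] Y^{j+1},&\text{otherwise}.\end{cases}
\]
The first case occurs for exactly one $j$ if $v$ applies to $w$, and for no $j$ otherwise.

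We apply \eqref{triveq} to $Y^0,Y^1,Y^2,\ldots$ in turn. After $j$ steps the remaining term is $t^jP^A_{Y^j}$, which tends to zero in $\Z[[t]]$. Hence
\[
P^A_{Y^0}=\frac{(1+t)^2}{1-t}+\begin{cases}m(1+t)\,t^{c(w)}P^A_{X_{g(w)}},&\text{if $v$ applies to $w$},\\ 0,&\text{otherwise}.\end{cases}
\]
At most one rule applies to $w$. Summing over $v$ therefore gives
\begin{equation}\label{receq}
P^A_{X_w}=\frac{d(1+t)^2}{1-t}+m(1+t)\,t^{c(w)}P^A_{X_{g(w)}},
\end{equation}
where the last term is omitted if $g(w)$ is undefined. Since $c(w)\geq1$, iterating \eqref{receq} converges in $\Z[[t]]$, and the limit is \eqref{maineq}.
\end{proof}

\begin{cor}\label{growthcor}
Let $A=A(\Pi,m)$ and $w\geq1$.
\begin{enumerate}
\item[(i)] The Betti numbers of $X_w$ are bounded if and only if $\ell(w)<\infty$.
\item[(ii)] Suppose that $\ell(w)=\infty$ and $T_r(w)\asymp\gamma^r$ for a real number $\gamma>1$. Then
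\[
\beta_n(X_w)\asymp n^\alpha,\qquad \alpha:=\frac{\log 2m}{\log\gamma}.
\]
\item[(iii)] Suppose that $\ell(w)=\infty$ and $T_r(w)=r^2/2+O(r)$. Then $\beta_n(X_w)\asymp(2m)^{\sqrt{2n}}$.
\end{enumerate}
\end{cor}
\begin{proof}
The $r$-th term of \eqref{maineq} contributes
\[
d\,m^r\sum_{0\leq i\leq n-T_r(w)}\binom{r+2}{i}
\]
to $\beta_n(X_w)$. This is zero for $n<T_r(w)$. It is always at most $4d(2m)^r$, with equality for $n\geq T_r(w)+r+2$. Part (i) follows.

Now let $\ell(w)=\infty$, and let $n\geq2$. Let $r_+$ be the largest $r$ with $T_r(w)\leq n$, and let $r_-$ be the largest $r$ with $T_r(w)+r+2\leq n$. Since $2m\geq2$, summing a geometric series gives
\begin{equation}
4d\,(2m)^{r_-}\leq\beta_n(X_w)\leq8d\,(2m)^{r_+}.
\end{equation}
In case (ii), both $r_-$ and $r_+$ are $\log n/\log\gamma+O(1)$. In case (iii), both are $\sqrt{2n}+O(1)$.
\end{proof}

\begin{rem}
The complex $\kk\oplus\kk[1]$ in Lemma \ref{testlem} has Euler characteristic zero. So the test does not affect the class of $F^nX_w$ in the Grothendieck group of $B$. This is how the Betti numbers escape the linear recurrence that those classes satisfy.
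\end{rem}

\section{Programs with one rule}
In this section we prove the two main counterexamples. Fix integers $\lambda\geq1$, $\mu\geq0$ and $m\geq1$. Let $\Pi$ consist of the single rule $(1,1,\lambda,\lambda+\mu)$. It applies to every $w\geq1$, and
\[
g(w)=\lambda w+\mu,\qquad c(w)=w.
\]
We write $A(\lambda,\mu,m)$ for $A(\Pi,m)$. This algebra has dimension $32+16m$. Its simple modules are the four modules $S_i\boxtimes S_j$, and $X_w=U_w\boxtimes U_0$.

\subsection{The simple modules}
Put $A=A(\lambda,\mu,m)$, and define
\begin{equation}
Q(t)=\sum_{n\geq0}Q_nt^n:=\sum_{w\geq1}t^wP^A_{X_{g(w)}}(t).
\end{equation}

\begin{prop}\label{simpleprop}
For $i,j\in\{0,1\}$, we have
\begin{equation}\label{simpleeq}
P^A_{S_i\boxtimes S_j}=\frac{f_if_j}{1-t}+\frac{m\,t^{2-i}f_j(1+t)}{(1-t)^2}+\frac{m^2t^{3-i-j}}{1-t}\,Q(t).
\end{equation}
In particular,
\begin{equation}\label{simplesum}
\beta_n(S_i\boxtimes S_j)=m^2\sum_{s\leq n-3+i+j}Q_s+O(n).
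\end{equation}
Moreover, for $n\geq1$,
\begin{equation}\label{Qbound}
\beta_{n-1}(X_{g(1)})\ \leq\ Q_n\ \leq\ 4\sum_{\substack{w,r\geq1\\ T_r(w)\leq n}}(2m)^{r-1}.
\end{equation}
\end{prop}
\begin{proof}
For $w\geq1$, put $Z^w:=S_j\boxtimes U_{\lambda(w-1)}$, so that $P^B_{Z^w}=f_j(1+t)$. By Lemmas \ref{testlem} and \ref{Flem},
\[
F(S_i\boxtimes S_j)\simeq(S_i\boxtimes S_j)\oplus Z^1[1-i]^{\oplus m},\qquad
FZ^w\simeq Z^{w+1}\oplus X_{g(w)}[1-j]^{\oplus m}.
\]
In the second formula we used $\lambda(w-1)+(\lambda+\mu)=g(w)$. Applying \eqref{triveq} to the first formula gives
\[
(1-t)P^A_{S_i\boxtimes S_j}=f_if_j+m\,t^{2-i}P^A_{Z^1}.
\]
Applying it repeatedly to the second gives
\[
P^A_{Z^1}=\sum_{w\geq1}t^{w-1}\Bigl(f_j(1+t)+m\,t^{2-j}P^A_{X_{g(w)}}\Bigr)=\frac{f_j(1+t)}{1-t}+m\,t^{1-j}Q(t).
\]
Together these prove \eqref{simpleeq}. The first two terms of \eqref{simpleeq} have coefficients of size $O(n)$, which gives \eqref{simplesum}.

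The lower bound in \eqref{Qbound} is the term $w=1$ in the definition of $Q$. For the upper bound, note that $w+T_{r-1}(g(w))=T_r(w)$. Theorem \ref{mainthm} then gives
\[
Q(t)=\frac1{1-t}\sum_{w,r\geq1}m^{r-1}(1+t)^{r+1}\,t^{T_r(w)}.
\]
The term $(w,r)$ contributes nothing to $Q_n$ if $T_r(w)>n$. Otherwise it contributes at most $m^{r-1}2^{r+1}=4(2m)^{r-1}$.
\end{proof}

\subsection{Nonintegral complexity}
Take $\lambda\geq2$ and $\mu=0$. Then
\begin{equation}\label{geomeq}
T_r(w)=w\,\frac{\lambda^r-1}{\lambda-1},\qquad\text{and we put}\quad \alpha:=\frac{\log2m}{\log\lambda}.
\end{equation}

\begin{thm}\label{modthm}
Over $A(\lambda,0,m)$, each $4$-dimensional module $X_w$ satisfies $\beta_n(X_w)\asymp n^\alpha$, and so has complexity $1+\alpha$. In particular, every rational number greater than $1$ is the complexity of a module.
\end{thm}
\begin{proof}
The first statement is Corollary \ref{growthcor}.(ii) with $\gamma=\lambda$. For positive integers $a$ and $b$, the choice $m=2^{a-1}$, $\lambda=2^b$ gives $\alpha=a/b$.
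\end{proof}
The range is as large as possible, because no module has complexity strictly between $0$ and $1$. Indeed, a module of infinite projective dimension has $\beta_n\geq1$ for all $n$.

\begin{exam}
The algebra $A(4,0,1)$ has dimension $48$. Its module $X_1$ has Poincar\'e series
\[
\frac{(1+t)^2}{1-t}\Bigl(1+(1+t)\,t+(1+t)^2t^5+(1+t)^3t^{21}+(1+t)^4t^{85}+\cdots\Bigr).
\]
Here $\beta_n(X_1)\asymp\sqrt n$, so $\cx X_1=3/2$.
\end{exam}

When $\alpha>1$, the same exponent controls the whole algebra.

\begin{thm}\label{algthm}
Suppose that $2m>\lambda\geq2$. Then every simple $A(\lambda,0,m)$-module $S$ satisfies $\beta_n(S)\asymp n^{1+\alpha}$, so the algebra has complexity $2+\alpha$. In particular:
\begin{enumerate}
\item[(i)] Every rational number greater than $3$ is the complexity of an algebra with four simple modules;
\item[(ii)] The $64$-dimensional algebra $A(3,0,2)$ has complexity $2+\log_34$.
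\end{enumerate}
\end{thm}
\begin{proof}
We claim that $Q_n\asymp n^\alpha$. The lower bound follows from \eqref{Qbound} and Theorem \ref{modthm}.

For the upper bound, \eqref{geomeq} gives $T_r(w)\geq w\lambda^{r-1}$. So, for each $r$, at most $n/\lambda^{r-1}$ values of $w$ satisfy $T_r(w)\leq n$, and none do if $\lambda^{r-1}>n$. Since $2m/\lambda=\lambda^{\alpha-1}>1$, the bound \eqref{Qbound} yields
\[
Q_n\leq4n\sum_{\substack{r\geq1\\ \lambda^{r-1}\leq n}}\bigl(\lambda^{\alpha-1}\bigr)^{r-1}=O(n\cdot n^{\alpha-1}).
\]
This proves the claim. Now \eqref{simplesum} gives $\beta_n(S)\asymp n^{1+\alpha}$.

For (i), take $m=2^{a-1}$ and $\lambda=2^b$ with $a>b\geq1$, so that $\alpha=a/b$. Part (ii) is the case $\lambda=3$, $m=2$.
\end{proof}
The number $\log_34$ is transcendental, by the Gelfond--Schneider theorem.

\subsection{Intermediate growth}
Now take $\lambda=\mu=m=1$. Then $g(w)=w+1$, and
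\begin{equation}\label{aritheq}
T_r(w)=rw+\frac{r(r-1)}2.
\end{equation}

\begin{thm}\label{intthm}
Let $A$ be the $48$-dimensional algebra $A(1,1,1)$.
\begin{enumerate}
\item[(i)] For every $w\geq1$, we have $\beta_n(X_w)\asymp2^{\sqrt{2n}}$.
\item[(ii)] For every simple module $S$, we have $\beta_n(S)=2^{\sqrt{2n}+O(\log n)}$.
\end{enumerate}
Thus every simple $A$-module has infinite complexity, while $\limsup_n\beta_n(X)^{1/n}\leq1$ for every $A$-module $X$.
\end{thm}
\begin{proof}
(i) This is Corollary \ref{growthcor}.(iii), by \eqref{aritheq}.

(ii) If $r\geq1$ and $T_r(w)\leq n$, then \eqref{aritheq} forces $w\leq n$ and $r\leq\sqrt{2n}$. So \eqref{Qbound} and part (i) give a constant $C>0$ such that
\[
C\,2^{\sqrt{2n}}\leq Q_n\leq4n\,2^{\sqrt{2n}}
\]
for all large $n$. The estimate for $\beta_n(S)$ now follows from \eqref{simplesum}.

The last statement follows from (ii) and \eqref{lengtheq}.
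\end{proof}

\section{Programs with several rules}
Over a group algebra, or more generally over any algebra of finite complexity, the complexities of modules are bounded. We show that in general even the \textit{finite} complexities over a fixed algebra can be unbounded, and can fill out all large rational numbers. We then show that boundedness of Betti numbers can be undecidable.

\subsection{Lists of fractions}
We use Conway's way of describing programs \cite{Co2}. Take a nonempty finite list of positive fractions in lowest terms. For $w\geq1$, let $g(w):=wf$, where $f$ is the first fraction in the list for which $wf$ is an integer. If there is no such fraction, then $g(w)$ is undefined.

This map comes from a program in our sense. Let $p$ be the product of the denominators. The chosen fraction depends only on $w$ modulo $p$. For each $\rho\in\{1,\ldots,p\}$ at which $g$ is defined, let $f$ be the chosen fraction, and take the rule
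\[
(p,\ \rho,\ pf,\ \rho f).
\]
These rules form a program. Its map is $g$, and its cost is $c(w)=\lceil w/p\rceil$.

\begin{thm}\label{onethm}
There is a finite-dimensional $\kk$-algebra over which every rational number greater than $5$ is the complexity of a module.
\end{thm}
\begin{proof}
Let $\Pi$ be the program of the list
\begin{equation}
\frac{5\cdot17}{3\cdot13},\quad\frac{2\cdot11\cdot17}{7\cdot13},\quad\frac{23}{13},\quad\frac{13}{17},\quad\frac{3\cdot23}{5\cdot19},\quad\frac{7\cdot23}{11\cdot19},\quad\frac{17}{19},\quad\frac{19}{23},
\end{equation}
and let $A=A(\Pi,1)$. For integers $e,s\geq0$ and $u\geq1$, we follow the orbit of $2^e\,3^s\,7^u\cdot13$.
\begin{enumerate}
\item[(1)] The first and fourth fractions alternate for $2s$ steps, giving $2^e\,5^s\,7^u\cdot13$.
\item[(2)] The second and fourth alternate for $2u$ steps, giving $2^{e+u}\,5^s\,11^u\cdot13$.
\item[(3)] The third and then the eighth apply, giving $2^{e+u}\,5^s\,11^u\cdot19$.
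\item[(4)] The fifth and eighth alternate for $2s$ steps. Then the sixth and eighth alternate for $2u$ steps, giving $2^{e+u}\,3^s\,7^u\cdot19$.
\item[(5)] The seventh and then the fourth apply, giving $2^{e+u}\,3^s\,7^u\cdot13$.
\end{enumerate}
This takes $L:=4(s+u+1)$ steps, and the fractions used do not depend on $e$.

So the orbit of $w=3^s\,7^u\cdot13$ is infinite and satisfies $w_{r+L}=2^uw_r$. Hence $c(w_r)\asymp2^{ur/L}$, and therefore $T_r(w)\asymp2^{ur/L}$. By Corollary \ref{growthcor}.(ii),
\[
\cx X_w=1+\frac Lu=5+\frac{4(s+1)}u.
\]
Given positive integers $a$ and $b$, the choice $s=a-1$, $u=4b$ gives $5+a/b$.
\end{proof}

\subsection{Undecidability}
We use the following theorem of Conway \cite{Co1,Co2}: there is a finite list of fractions for which the set of $w\geq1$ with $\ell(w)<\infty$ is not recursive. It is obtained by simulating a universal register machine \cite{Mi}.

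\begin{thm}\label{undthm}
There is a finite-dimensional $\Q$-algebra $A$ such that no algorithm decides whether an $A$-module, given by matrices, has bounded Betti numbers. This remains true for modules of one fixed dimension.
\end{thm}
\begin{proof}
Take $\kk=\Q$ and $q=2$. Let $\Pi$ be the program of Conway's list, and let $A=A(\Pi,1)$. The modules $X_w$ all have the same dimension, and their matrices are computable from $w$. By Corollary \ref{growthcor}.(i), the Betti numbers of $X_w$ are bounded exactly when $\ell(w)<\infty$.
\end{proof}

\begin{exam}
The rules $(2,2,1,1)$ and $(2,3,3,5)$ send an even $w$ to $w/2$, and an odd $w\geq3$ to $(3w+1)/2$. No rule applies to $1$. The algebra of this program, with $m=1$, has dimension $128$. The Collatz conjecture is equivalent to the statement that all of its $8$-dimensional modules $X_w$ have bounded Betti numbers.
\end{exam}

None of the algebras $A(\Pi,m)$ is selfinjective. To see this, let $E$ be an indecomposable projective $B$-module. The indecomposable projective module $A(\Pi,m)\otimes_BE$ contains $M\otimes_BE$, which is a direct sum of at least two nonzero submodules. So its socle is not simple. This leaves the following open.

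\begin{ques}
Do integrality and dichotomy hold for modules over selfinjective algebras? Do they hold for all finite-dimensional algebras over a finite field?
\end{ques}

\appendix
\section{Poincar\'e series over trivial extensions}\label{app}
\begin{proof}[Proof of Proposition \ref{trivprop}]
Replace $Y$ by a minimal bounded complex $C$ of projective $B$-modules, so that its differential has image in $(\rad B)C$. Then $C$ lies in nonnegative degrees, $FY=M\otimes_BC$, and
\[
\Ext^n_B(Y,\bar B)=\Hom_B(C_n,\bar B).
\]
There is a short exact sequence of complexes of $A$-modules
\[
0\to M\otimes_BC\to A\otimes_BC\to C\to0.
\]
Since $M^2=0$, the algebra $A$ acts on both outer terms through $A\to B$.

The middle term is a minimal complex of projective $A$-modules. Hence
\[
\Ext^n_A(A\otimes_BC,\bar A)=\Hom_A(A\otimes_BC_n,\bar A)=\Hom_B(C_n,\bar B).
\]
By minimality, every $B$-linear map $C_n\to\bar B$ is a chain map $C\to\bar B[n]$. This chain map is $A$-linear, so it defines a class in $\Ext^n_A(C,\bar A)$. The image of that class in $\Ext^n_A(A\otimes_BC,\bar A)$ is the map we started with.

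Thus $\Ext^n_A(C,\bar A)\to\Ext^n_A(A\otimes_BC,\bar A)$ is surjective for every $n$. The long exact sequence therefore breaks into short exact sequences
\[
0\to\Ext^{n-1}_A(FY,\bar A)\to\Ext^n_A(Y,\bar A)\to\Ext^n_B(Y,\bar B)\to0.
\]
Taking dimensions gives \eqref{triveq}.
\end{proof}

\end{document}
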